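\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Rr}{\mathbb R}
\newcommand{\Cc}{\mathbb C}
\newcommand{\Zz}{\mathbb Z}
\newcommand{\Qq}{\mathbb Q}
\renewcommand{\d}{\mathrm d}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Integrability and commuting pairs in dimension six]{Integrability and commuting pairs on Courant algebroids in dimension six}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Nijenhuis tensors of square $-\mathrm{id}$, that is, generalized complex structures, on exact Courant algebroids over closed six-manifolds. We find an obstruction to their existence in a given homotopy class which is not a relation between characteristic numbers. For instance, $S^2\times S^2\times S^2$ has infinitely many homotopy classes that contain no Nijenhuis tensor, for any twist, although they have all the Chern numbers of integrable structures. We also prove that the two complex structures of a compact generalized K\"ahler six-manifold are complex cobordant. No regularity is assumed on the locus where the type changes.
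\end{abstract}

\maketitle

\section*{Introduction}

This article asks when a $(1,1)$-tensor of square $-\mathrm{id}$ on an exact Courant algebroid can be deformed into a Nijenhuis tensor, and what further constraints appear when two such tensors commute. We first review Nijenhuis tensors, the existence problem, type change and commuting pairs. We then state the results and outline the sections.

\subsection{On Nijenhuis tensors, existence, type change and commuting pairs}

\subsubsection*{\bf Nijenhuis tensors}
Antunes, Laurent-Gengoux and Nunes da Costa \cite{ALN} showed that a skew-symmetric Nijenhuis tensor on a Courant algebroid generates a hierarchy of compatible Courant structures. Their constructions take the tensor as given. On $TM\oplus T^*M$, the vanishing of the torsion is a strong condition \cite{YKS}. The tensors of square $-\mathrm{id}$ that satisfy it are the generalized complex structures of Hitchin and Gualtieri \cite{Hit,Gua}, which include complex and symplectic structures.

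\medskip
\noindent{\bf The existence problem.}
If the torsion condition is dropped, such a tensor amounts, up to homotopy, to two almost complex structures on $M$ \cite{Gua}. One would like to know which homotopy classes contain an integrable tensor. For ordinary complex structures on open manifolds, a recent preprint shows that all of them do \cite{GLA}. On closed four-manifolds, structures of odd type correspond to transversely holomorphic foliations \cite{CN}, to which Bott's vanishing theorem applies. Cavalcanti and Wensink \cite{CW} found almost complex four-manifolds with no structure that is stable or of constant type.

\medskip
\noindent{\bf Type change.}
A generalized complex structure can be symplectic at most points and change type along a subset $Z$. It is called stable when $Z$ is cut out transversally, and Cavalcanti and Gualtieri \cite{CG} proved that $Z$ then fibres over a torus. An obstruction to integrability must also cover singular and non-reduced $Z$. Our access to these is Bailey's local normal form \cite{Bai}.

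\medskip
\noindent{\bf Commuting pairs.}
The compatible pairs of \cite{ALN} anti-commute. A \emph{commuting} pair of generalized complex structures with definite product is a generalized K\"ahler structure. It gives two complex manifolds $M_+$ and $M_-$ with the same underlying smooth manifold \cite{GK}. In dimension four, Apostolov and Gualtieri \cite{AG} studied the case where these have opposite orientations. It is natural to ask which invariants $M_+$ and $M_-$ must share.

\subsection{Purpose and content of the present article}

Let $M$ be a closed connected six-manifold and let $J$ be a generalized almost complex structure on it. Write $c_1^\pm$ for the first Chern classes of its two almost complex structures, and put
$$a=\tfrac12(c_1^++c_1^-),\qquad b=\tfrac12(c_1^+-c_1^-).$$
We prove the following, for every twist.
\begin{enumerate}
\item Suppose that $J$ is integrable and of even type, with $a^3\ne0$ and $ab^2\neq0$. Then there is a nonzero $\delta\in H^2(M;\Qq)$ with $a^2\delta=a\delta^2=\delta^3=0$ (Theorem \ref{main}). In particular, $ab^2=0$ whenever $a$ is a K\"ahler class for some complex structure with $h^{2,0}=0$.
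\item No condition on Chern numbers can replace this obstruction. On $S^2\times S^2\times S^2$ it excludes infinitely many homotopy classes, each having all the Chern numbers of a closed, possibly disconnected, generalized complex manifold (Theorem \ref{spheres}).
\item The two complex structures of a compact generalized K\"ahler six-manifold have the same Chern numbers (Theorem \ref{cobordant}).
\end{enumerate}

These results rest on a dichotomy. After normalization, each component of $Z$ is a four-manifold with a transversely holomorphic foliation. On a component of multiplicity one, the modular vector field survives and forces the signature to vanish. On a multiple component the modular vector field is zero, and this is what allows Bott's theorem to be applied. The two cases impose different equations, and the cup product of $M$ may rule out the second case.

The results are specific to dimension six. Items (1) and (2) concern homotopy classes: we do not exhibit an almost complex six-manifold without any generalized complex structure.

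In section 1, we fix notation and recall the theorems of Bailey and Bott. In section 2, we prove a vanishing theorem for the signature of foliated manifolds (Theorem \ref{signature}). In section 3, we normalize $Z$ and establish the dichotomy (Theorem \ref{dichotomy}). Section 4 contains the obstruction and the examples, and section 5 treats commuting pairs.

\section{Nijenhuis tensors on exact Courant algebroids}

\subsection{Generalized complex structures and their Chern classes}

We refer to \cite{Gua} for the material recalled here. Unless stated otherwise, $M$ is closed, connected and of dimension six, and cohomology has rational coefficients. Let $E=TM\oplus T^*M$, with anchor $\rho$ and with the Dorfman bracket twisted by a closed real $3$-form $H$. We write $\d_H=\d+H\wedge$.

\begin{defn}
A \emph{generalized almost complex structure} is a skew-symmetric $(1,1)$-tensor $J$ on $E$ with $J^2=-\mathrm{id}$. It is \emph{integrable}, or a \emph{generalized complex structure}, if its Nijenhuis torsion vanishes.
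\end{defn}

The $+i$-eigenbundle $L$ of $J$ is the annihilator, for the Clifford action, of a line bundle $K\subset\bigwedge^\bullet T^*_\Cc M$. The \emph{type} at a point is the complex dimension of $N^*=T^*M\cap J(T^*M)$. It is also the lowest degree occurring in a generator of $K$, and its parity is constant. Let $F\subset TM$ be the annihilator of $N^*$. The quotient $N=TM/F$ is complex, with $(1,0)$-forms $L\cap T^*_\Cc M$.

Choose a $J$-invariant orthogonal splitting $E=C_+\oplus C_-$ into a positive and a negative definite subbundle. The anchor identifies $C_\pm$ with $TM$ and carries $-J$ to a complex structure on $TM$. We call the resulting complex bundles $T_\pm$. They depend, up to isomorphism, only on the homotopy class of $J$, and every pair of almost complex structures arises in this way up to homotopy. In dimension six, the type is even exactly when $T_+$ and $T_-$ have opposite orientations.

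We orient $M$ by $T_+$ and identify classes of top degree with numbers. Set $c_1^\pm=c_1(T_\pm)$ and define $a$ and $b$ as in the Introduction. Then $a=c_1(K^*)$. Both $T_+$ and $T_-$ satisfy $c_1^2-2c_2=p_1$, where $p_1=p_1(M)$. So, once the parity is fixed, every Chern number of the pair $(T_+,T_-)$ is a linear combination of
\begin{equation}\label{numbers}
a^3,\quad a^2b,\quad ab^2,\quad ap_1,\quad b^3,\quad bp_1,\quad \chi(M).
\end{equation}

\begin{lem}\label{split}
Over the points of type $3$, one has $T_+\cong T_-$. Over the points of type $2$, one has $T_+\cong F\oplus N$ and $T_-\cong\bar F\oplus N$ for a complex structure on the plane bundle $F$. There, $a=c_1(N)$ and $b=c_1(F)$.
\end{lem}

\begin{proof}
The isotropic bundle $N^*$ projects injectively to $C_\pm$, and the projections commute with $J$. This embeds $\bar N^*\cong N$ in $T_\pm$, which settles type $3$.

In type $2$, the orthogonal complements of the two images are complex lines, and the anchor identifies each of them with $F$. The two metrics induced on $TM$ agree up to sign, so the two complex structures on $F$ are equal or opposite. Suppose they were equal, and take nonzero $v_\pm$ in these lines with $\rho(v_+)=\rho(v_-)$. Then $v_+-v_-$ and $J(v_+-v_-)$ are both covectors, so $v_+-v_-\in N^*$. This contradicts the choice of $v_+$ in the orthogonal complement.
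\end{proof}

\subsection{Local models and Bott's theorem}

We need the following case of Bailey's theorem, which builds on the splitting theorem of Abouzaid and Boyarchenko \cite{AB}.

\begin{thm}[\cite{Bai}]\label{bailey}
Let $J$ be integrable. Near a point of type $2$ there are coordinates $(z,w,x,y)\in\Cc^2\times\Rr^2$, a holomorphic function $f(z,w)$ and a real $2$-form $B$ with $\d B=-H$, such that $K$ is generated by
\begin{equation}\label{model}
\varphi=e^{B}\wedge(f+\d z\wedge\d w)\wedge e^{i\,\d x\wedge\d y}.
\end{equation}
\end{thm}

Note that $\d_H\varphi=e^B\wedge\d f\wedge e^{i\,\d x\wedge\d y}$. Where the type is constant, $F$ is tangent to a transversely holomorphic foliation with normal bundle $N$ \cite{Gua}.

A bundle on such a foliated manifold is \emph{transversely holomorphic} if it is given by transition functions that are constant along the leaves and holomorphic in the transverse coordinates. The normal bundle is an example.

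\begin{thm}[\cite{Bott}]\label{bott}
For a transversely holomorphic foliation of complex codimension $q$, every product of Chern classes of transversely holomorphic bundles that has degree greater than $2q$ is zero.
\end{thm}

Here are two direct consequences.

\begin{prop}\label{easy}
Let $J$ be integrable.
\begin{enumerate}[(a)]
\item If $J$ has odd type, then $a^2b=0$.
\item If $J$ has constant type $2$, then $a^3=0$ and $ap_1=ab^2$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) On the open set of type $1$ we have $a=c_1(N)$, so $a^2=0$ there. By Lemma \ref{split}, $b$ vanishes on a neighbourhood of the closed set of type $3$. These two open sets cover $M$, so the product $a^2b$ is zero.

(b) We have $a=c_1(N)$ and $p_1=b^2+c_1(N)^2-2c_2(N)$. Apply Theorem \ref{bott} with $q=2$.
\end{proof}

\section{The signature of a transversely holomorphic foliation}

A closed manifold that fibres over the circle has signature zero. This section proves a version of that fact for a closed $1$-form with poles of arbitrary order. The approximation step is Tischler's \cite{Tis}.

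\begin{thm}\label{signature}
Let $Y$ be a closed connected oriented manifold of dimension $4r$, with a transversely holomorphic foliation of complex codimension one. If the normal bundle has a transversely holomorphic section $X\not\equiv0$, then $\sign(Y)=0$.
\end{thm}

\begin{proof}
The zero set $S$ of $X$ is a finite union of compact leaves, possibly empty. The normal bundle of a leaf is a flat complex line bundle, so its rational Euler class is zero. Put $U=Y\setminus S$.

\emph{Step 1: a circle-valued function.} Write $X=X(t)\partial_t$ in a transverse coordinate $t$. Then $\gamma=\d t/X(t)$ is a well-defined closed form on $U$. Let $\xi$ be the real vector field on $Y$ that lies in a chosen complement of the leaves and satisfies $\d t(\xi)=X(t)$. It vanishes on $S$, so its flow is complete on $U$, and $\gamma(\xi)=1$.

Every class in $H^1(U;\Rr)$ has a representative $\beta$ which, near $S$, is pulled back from the normal circle bundle. If $u$ is the distance to $S$, then $|\beta|=O(1/u)$ and $|\xi|=O(u)$, so $\beta(\xi)$ is bounded. We can therefore add small multiples of finitely many such forms to $\re\gamma$ and obtain a closed form with rational periods whose value on $\xi$ is at least $1/2$. A positive integer multiple of it is $\d\theta$, for a map $\theta:U\to\Rr/\Zz$.

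Let $\widetilde U\to U$ be the pull-back of $\Rr\to\Rr/\Zz$. The lifted function $\widetilde U\to\Rr$ increases along the lifted flow at rate at least $1/2$. So the flow displaces every compact subset of $\widetilde U$ from itself, and the intersection form of $\widetilde U$ is zero.

\emph{Step 2: cyclic covers have bounded signature.} Let $U_1$ be the complement of an open tubular neighbourhood of $S$. Let $U_k\to U_1$ be the pull-back of $\Rr/k\Zz\to\Rr/\Zz$. After adding a constant to $\theta$, the set $W=\theta^{-1}(0)\cap U_1$ is a compact hypersurface transverse to the boundary. Lift it to the level $0\in\Rr/k\Zz$ of $U_k$.

Then $U_k\setminus W$ embeds in $\widetilde U$. Hence the image of $H_{2r}(U_k\setminus W)$ in $H_{2r}(U_k)$ is totally isotropic. Its codimension is at most
$$\dim H_{2r}(U_k,U_k\setminus W)=b_{2r-1}(W).$$
It follows that $|\sign(U_k)|\le b_{2r-1}(W)$ for all $k$.

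\emph{Step 3: branched covers.} Each component of $\partial U_k$ is a circle bundle over a finite cover $S'$ of a leaf in $S$, and its rational Euler class is zero. Filling in the associated disc bundles gives a closed manifold $Y_k$ with an action of $\Zz/k$ and quotient $Y$. These disc bundles have zero intersection form, so $\sign(Y_k)=\sign(U_k)$ by Novikov additivity.

The fixed set of an element $g\neq1$ is a union of some of the manifolds $S'$. We apply the $G$-signature theorem \cite[\S6]{AS}. The normal Euler class of $S'$ is zero, so $S'$ contributes a multiple of $\langle\mathcal L(S'),[S']\rangle$, where $\mathcal L$ is the Hirzebruch class. This vanishes because $\dim S'=4r-2$. Thus $\sign(g,Y_k)=0$ for $g\ne1$, and
$$\sign(Y)=\frac1k\sum_{g}\sign(g,Y_k)=\frac1k\sign(U_k).$$
The right-hand side tends to zero as $k\to\infty$, by Step 2.
\end{proof}

\section{The type change locus}

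In this section $J$ is integrable and of even type. Taking the component of degree zero of a form defines a section $s$ of $K^*$. Its zero set $Z$ is the set of points of type $2$. We assume that $\emptyset\ne Z\ne M$.

\subsection{Normalization}

In a chart as in Theorem \ref{bailey} we have $s(\varphi)=f$. By the identity theorem, the interior of $Z$ is closed, hence empty. So $Z$ is locally $\Gamma\times D$, where $\Gamma=\{f=0\}$ is a plane curve and $D$ is a disc in the $(x,y)$-plane.

\begin{lem}\label{normal}
There are a closed four-manifold $Y$ and a smooth map $\nu:Y\to M$ which, over each chart, is the product of the normalization of $\Gamma$ with the identity of $D$. The discs $\{c\}\times D$ define a transversely holomorphic foliation of $Y$ with tangent bundle $\nu^*F$. Its normal bundle $Q$ has a transversely holomorphic section $X$, given in a chart by the lift of $f_w\partial_z-f_z\partial_w$.
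\end{lem}

\begin{proof}
Along $Z$, the bundle $F$ is tangent to the discs $\{c\}\times D$, and $\d z,\d w$ span the $(1,0)$-forms of $N$. Both $F$ and the complex structure of $N$ are intrinsic. So a change of chart restricts on $Z$ to a map
$$(c,v)\mapsto(g(c),h(c,v)),$$
where $g$ is a local homeomorphism of curves, holomorphic away from the singular points. By Riemann's extension theorem, $g$ lifts to a local biholomorphism of the normalizations. The map $h$ is the restriction of a smooth map on $M$, so its lift is smooth. The local normalizations therefore glue to a foliated manifold $Y$. It is compact because $\nu$ is finite and proper.

Let $\varphi_j$ be the component of degree $j$ of a local generator of $K$. Along $Z$, the equation $\iota_X\varphi_2=\d\varphi_0$ defines a section $X$ of $N^{1,0}$. It does not depend on the generator, since $\varphi_0=0$ on $Z$. In a chart, $X=f_w\partial_z-f_z\partial_w$. The holomorphic flow of this field preserves each branch of $\Gamma$, so it lifts to the normalization, and so does $X$.
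\end{proof}

Let $Y_1,\dots,Y_n$ be the components of $Y$, oriented by the orientation of $M$ and the complex co-orientation of $\Gamma$. Let $\delta_j\in H^2(M)$ be dual to $\nu_*[Y_j]$, and let $m_j\geq1$ be the order of vanishing of $s$ along $\nu(Y_j)$. The Poincar\'e--Lelong formula, applied in the charts, gives
\begin{equation}\label{divisor}
a=\sum_j m_j\delta_j.
\end{equation}
We call $Y_j$ \emph{simple} if $m_j=1$ and \emph{multiple} otherwise.

Let $S\subset Y$ be the preimage of the set where $Z$ is not a smooth submanifold. In a chart it corresponds to the singular points of the reduced curve $\Gamma$, so it is a finite union of compact leaves. The differential $\d f$ vanishes along $S$ and along the multiple components, and nowhere else on $Y$. In particular, on a simple component the zero set of $X$ is exactly $S\cap Y_j$.

\subsection{Simple and multiple components}

\begin{lem}\label{holK}
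The bundle $\nu^*K$ is transversely holomorphic on every multiple component. It is flat on every leaf in $S$, so $a$ vanishes on these leaves.
\end{lem}

\begin{proof}
Let $\varphi$ and $\varphi'=g\varphi$ be the generators (\ref{model}) of two charts. At a point where $f$ and $\d f$ vanish, that is, where $s$ vanishes to second order, we have $\d_H\varphi=\d_H\varphi'=0$. Hence $\d g\wedge\varphi=0$ there, which gives $\d g\wedge\d z\wedge\d w=0$. So $g\circ\nu$ is constant on the leaves in $S$. On a multiple component, $\d(g\circ\nu)$ is a multiple of the differential of the transverse coordinate.
\end{proof}

We can now state the dichotomy.

\begin{thm}\label{dichotomy}
\begin{enumerate}[(a)]
\item If $Y_j$ is simple, then $b^2\delta_j=0$.
\item If $Y_j$ is multiple, then $\alpha\beta\delta_j=0$ for all $\alpha,\beta$ in the span of $\delta_1,\dots,\delta_n$. In particular, $a^2\delta_j=a\delta_j^2=\delta_j^3=0$.
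\end{enumerate}
\end{thm}

\begin{proof}
(a) We have $TY\cong\nu^*F\oplus Q$, and $c_1(Q)^2=0$ by Theorem \ref{bott}. By Lemma \ref{split}, $p_1(Y)=\nu^*b^2$. Hence $b^2\delta_j=3\sign(Y_j)$. Since $X\not\equiv0$ on $Y_j$, Theorem \ref{signature} shows that this number is zero.

(b) By Theorem \ref{bott}, it suffices to show that on $Y_j$ each $\nu^*\delta_i$ is a linear combination of first Chern classes of transversely holomorphic line bundles.

On $Y_j\setminus S$, the map $\nu$ is an embedding with normal bundle $\nu^*N/Q$, and its image misses the other components. So on this open set
$$\nu^*\delta_j=\nu^*a-c_1(Q),\qquad \nu^*\delta_i=0\quad(i\neq j).$$
On the whole of $Y_j$, these equalities hold up to a combination of the classes dual to the leaves in $S$. The class dual to a compact leaf is the first Chern class of a transversely holomorphic line bundle, whose transition functions are the ratios of local transverse equations of the leaf. The bundle $Q$ is transversely holomorphic, and so is $\nu^*K^*$ by Lemma \ref{holK}. This proves (b).
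\end{proof}

The following identity will be needed in section 5.

\begin{lem}\label{pont}
One has $ap_1=a^3+ab^2$.
\end{lem}

\begin{proof}
Over $Z$ we have $p_1=b^2+a^2-2c_2(N)$. By (\ref{divisor}), it suffices to show that $\nu^*c_2(N)=0$.

The map $Q\to\nu^*N$ induced by $\d\nu$ is locally a power of the transverse coordinate times an injective map. Twisting $Q$ by leaves of $S$, with the corresponding multiplicities, gives a transversely holomorphic line bundle $Q'$ that embeds in $\nu^*N$. Since $c_1(Q')^2=0$, we get $\nu^*c_2(N)=c_1(Q')\,\nu^*a$.

On a multiple component, this product vanishes by Lemma \ref{holK} and Theorem \ref{bott}. On a simple component, the section $X$ shows that $c_1(Q')$ is dual to a combination of leaves in $S$, and $a$ vanishes on these leaves.
\end{proof}

\section{Non-integrable homotopy classes}

We derive the obstruction, and then compare it with what Chern numbers can detect.

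\subsection{The obstruction}

\begin{thm}\label{main}
Let $J$ be a generalized complex structure of even type on an exact Courant algebroid over a closed connected six-manifold $M$. If $a^3\neq0$ and $ab^2\neq0$, then there is $\delta\in H^2(M;\Qq)$ such that
$$a^2\delta=a\delta^2=\delta^3=0\qquad\text{and}\qquad b^2\delta\neq0.$$
\end{thm}

\begin{proof}
Since $a\neq0$, the section $s$ has a zero. Since $a^3\ne0$, Proposition \ref{easy}(b) shows that $Z\ne M$. By (\ref{divisor}), some $\delta_j$ satisfies $b^2\delta_j\neq0$. By Theorem \ref{dichotomy}(a), the component $Y_j$ is multiple. Take $\delta=\delta_j$ and apply Theorem \ref{dichotomy}(b).
\end{proof}

\begin{cor}\label{hodge}
Let $J$ be a generalized complex structure on $M$, for any twist.
\begin{enumerate}[(a)]
\item Suppose that $J$ has even type and that $\pm a$ is a K\"ahler class for some complex structure on $M$ with $h^{2,0}=0$. Then $ab^2=0$.
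\item If $J$ has even type and $b_2(M)\leq2$, then $a^3=0$ or $ab^2=0$.
\item If $b_2(M)=1$ and a generator of $H^2(M)$ has nonzero cube, then $c_1^+=\pm c_1^-$, whatever the parity of $J$.
\end{enumerate}
\end{cor}

\begin{proof}
(a) By the Hodge index theorem, the form $\delta\mapsto a\delta^2$ is definite on the subspace $\{\delta: a^2\delta=0\}$.

(b) Otherwise, the class $\delta$ of Theorem \ref{main} is not proportional to $a$, so $b$ lies in the span of $a$ and $\delta$. This gives $b^2\delta=0$, a contradiction.

(c) If $a$ and $b$ are both nonzero, then $a^3$, $a^2b$ and $ab^2$ are all nonzero. This contradicts (b) in even type and Proposition \ref{easy}(a) in odd type.
\end{proof}

Part (c) applies, for example, to $\Cc P^3$ and to every smooth complete intersection threefold.

\subsection{Comparison with Chern numbers}

Write $v(J)=(a^3,a^2b,ab^2,ap_1)$. This vector has integer entries and is additive under disjoint unions. The next two examples have even type and $H=0$. They show that each of $a^3$ and $ab^2$ can be nonzero.

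\begin{ex}\label{ex1}
Let $P$ be a compact nilmanifold with an invariant coframe satisfying
$$\d e^1=\d e^2=0,\qquad \d e^3=e^{12},\qquad \d e^4=e^{13},$$
where $e^{12}=e^1\wedge e^2$, and so on. We take the lattice compatible with the rational structure of this coframe. The form $l=e^{14}+e^{23}$ is closed, its class is rational, and $l^2\neq0$. So there is a Hermitian line bundle $\Lambda\to P$ whose connection form $\vartheta$ satisfies $\d\vartheta=\kappa l$, with $\kappa\in\Rr\setminus\{0\}$.

Let $r$ be the fibre norm. On the complement of the zero section, put $\gamma=e^2+ie^1$ and
$$\sigma=(\d\log r+i\vartheta)\wedge\gamma+\sigma_0,\qquad \sigma_0=\kappa(e^{24}+ie^{34}).$$
We have $l\wedge e^1=e^{123}=\d e^{24}$ and $l\wedge e^2=-e^{124}=-\d e^{34}$, so $\d\sigma=0$. The form $\im\sigma$ is non-degenerate. Hence $e^\sigma$ defines a generalized complex structure.

In a unitary fibre coordinate $z$, write $\vartheta=\d\arg z+A$. Then
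$$ze^\sigma=e^{\sigma_0}\wedge\big(z+(\d z+izA)\wedge\gamma\big).$$
This extends across $z=0$ as a generalized almost complex structure, because $\im\sigma_0$ is non-degenerate on $\ker\gamma$. The same holds at infinity. By continuity we obtain a generalized complex structure $J_1$ on the sphere bundle $\mathbb P(\Lambda\oplus\Cc)$.

Here $Z$ is the union of the two sections, so $a$ is the Euler class of the vertical tangent bundle. Therefore $p_1=a^2$ and $a^3=\pm2c_1(\Lambda)^2[P]\neq0$. On $Z$, the bundle $F=\ker\gamma$ is trivial, so $a^2b=ab^2=0$. Replacing $\Lambda$ by its dual changes the sign of $\kappa$. This reverses the orientation $(\im\sigma)^3$, relative to those of $P$ and of the fibres, and so changes the sign of $a^3$. We may thus assume that
$$v(J_1)=(\tau_1,0,0,\tau_1),\qquad\tau_1>0.$$
\hfill$\diamondsuit$
\end{ex}

\begin{ex}\label{ex2}
Let $R\to\Sigma$ be a Kodaira fibration with fibre $\Phi$, so that $\sign(R)>0$ \cite{Kod}. Let $\Sigma'$ be a curve of genus two. Consider the holomorphic submersions
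$$R\times\Sigma'\to\Sigma\times\Sigma',\qquad \Phi\times\Sigma\times\Cc P^1\to\Sigma\times\Cc P^1.$$
Each total space carries a structure of constant type $2$, locally generated by $e^{\pm i\omega}\wedge\Omega$. Here $\omega$ is a K\"ahler form and $\Omega$ is a local holomorphic volume form of the base. We choose the sign so that $T_+$ is the holomorphic tangent bundle.

The class $a$ is $c_1$ of the base, and $b$ is $c_1$ of the vertical bundle. On $R$ we have $b^2=3\sign(R)$. The two vectors $v$ are therefore
$$\big(0,-4\chi(\Sigma)\chi(\Phi),-6\sign(R),-6\sign(R)\big)\quad\text{and}\quad\big(0,4\chi(\Sigma)\chi(\Phi),0,0\big).$$
The disjoint union carries a structure $J_2$ with
$$v(J_2)=(0,0,-\tau_2,-\tau_2),\qquad\tau_2>0.$$
\hfill$\diamondsuit$
\end{ex}

Together with Theorem \ref{main}, these examples give the announced comparison.

\begin{thm}\label{spheres}
On $M=S^2\times S^2\times S^2$ there are infinitely many homotopy classes of generalized almost complex structures of even type with both of the following properties.
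\begin{enumerate}[(a)]
\item The class contains no generalized complex structure, for any twist $H$.
\item All its Chern numbers, mixed ones included, equal those of a closed, possibly disconnected, generalized complex six-manifold of even type with $H=0$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $h_1,h_2,h_3$ be the standard generators of $H^2(M;\Zz)$, with $h_1h_2h_3=1$. For an integer $t\ge1$, put
$$a=2t(h_1+h_2+h_3),\qquad b=2t(h_1+h_2-2h_3).$$
On an oriented closed six-manifold, every integral lift of $w_2$ is the first Chern class of an almost complex structure inducing the orientation \cite[Theorem 9]{Wall}. So there are $T_+$ and $T_-$ with $c_1^\pm=a\pm b$, inducing the standard and the opposite orientation respectively. They define a structure $J^{(t)}$ of even type. Since $p_1=0$, a direct computation gives
$$v(J^{(t)})=(48t^3,\,0,\,-48t^3,\,0).$$
In particular, the homotopy classes of the $J^{(t)}$ are distinct. The class $a$ is K\"ahler on $(\Cc P^1)^3$ and $ab^2\neq0$, so Corollary \ref{hodge}(a) gives (a).

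Now let $t$ be divisible by $\tau_1\tau_2$. Let $M'$ be the disjoint union of $48t^3/\tau_1$ copies of Example \ref{ex1} and $48t^3/\tau_2$ copies of Example \ref{ex2}. It has the same vector $v$ as $J^{(t)}$.

By Milnor's theorem \cite[Chapter VII]{Sto}, every complex cobordism class is represented by a possibly disconnected projective manifold. Choose such a representative $M''$ of $[M,T_+]-[M',T_+]$. Give it the generalized complex structure of a K\"ahler form, with the sign for which $T_+$ is its holomorphic tangent bundle. This structure has $a=0$.

Then $M'\sqcup M''$ has the same vector $v$ as $J^{(t)}$, and the same values of $(a+b)^3$, $(a+b)p_1$ and $\chi$. So all the numbers (\ref{numbers}) agree, which proves (b).
\end{proof}

\section{Commuting pairs}

Let $(J,J')$ be a generalized K\"ahler structure on $M$: two commuting generalized complex structures such that $-JJ'$ is positive definite. We take for $C_\pm$ the eigenbundles of $-JJ'$. Then $T_\pm$ are integrable and define complex manifolds $M_\pm$. Moreover, $L=L_+\oplus L_-$, and the anchor identifies $L_\pm$ with the Lie algebroid $T^{0,1}M_\pm$ \cite{GK}.

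Passing from $J$ to $J'$ conjugates $T_-$. It therefore exchanges $a$ and $b$ and changes the parity of the type. A complex manifold and its conjugate have the same Chern numbers, so we may assume that $J$ has even type. The symbols $a$, $b$, $K$, $s$ and $Z$ refer to $J$.

The formula $\nabla_u\varphi=u\cdot\d_H\varphi$, for $u\in\Gamma(L)$, makes $K$ a module over $L$ \cite{Gua}. Its component of degree zero reads $s(\nabla_u\varphi)=\rho(u)\,s(\varphi)$. Restricting to $L_\pm$, we see that $K^*$ is a holomorphic line bundle on both $M_+$ and $M_-$, and that $s$ is a holomorphic section for both.

\begin{prop}\label{kahler}
Assume that $\emptyset\ne Z\neq M$. Then $a^2\delta_j=0$ for every simple component $Y_j$.
\end{prop}

\begin{proof}
The set $Z$ is an analytic hypersurface of $M_\pm$. Its singular locus is the set where it is not a smooth submanifold, namely $\nu(S)$. The points of the normalization over $p\in Z$ correspond to the local components of $Z\setminus\nu(S)$ at $p$, and so do the points of $Y$. Thus the normalization of $Z$ in $M_\pm$ is homeomorphic to $Y$ over $Z$. A normal surface that is a topological manifold is smooth \cite{Mum}. We obtain two compact complex surfaces $Y_j^\pm$, each identified topologically with $Y_j$ and mapping holomorphically to $M_\pm$.

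The manifolds $M_\pm$ have opposite orientations, while $s$ defines the same co-orientation of $Z$ in both. So $Y_j^+$ and $Y_j^-$ have opposite orientations. Suppose that $a^2\delta_j\ne0$. On one of these two surfaces, say $Y^0$, the holomorphic line bundle $\nu^*K^*$ then has positive square. Hence $Y^0$ is projective \cite[Chapter IV]{BHPV}. To contradict the Hodge index theorem, it is enough to find a nonzero real $(1,1)$-class $e$ on $Y^0$ with $e^2=0$ and $e\cdot\nu^*a=0$.

\emph{Case $S\cap Y_j\neq\emptyset$.} A leaf in $S\cap Y_j$ is a connected component of the preimage of the singular locus, so it is a complex curve in $Y^0$. Its class $e$ is nonzero. We have $e^2=0$ because the normal bundle of a leaf is flat, and $e\cdot\nu^*a=0$ by Lemma \ref{holK}.

\emph{Case $S\cap Y_j=\emptyset$.} Now $\nu$ embeds $Y_j$ as a connected component of $Z$, cut out transversally by $s$. Its normal bundle is $\nu^*K^*$. The section $X$ has no zeros, so the dual form $\gamma$ is closed and nowhere zero on $Y_j$. Locally $\gamma$ is the restriction of a combination of $\d z$ and $\d w$. Along $Z$ these covectors lie in $L$, so they annihilate $\rho(L)\supset T^{0,1}M_\pm$. Hence $\gamma$ is a holomorphic $1$-form on $Y^0$. The class $e=[i\gamma\wedge\bar\gamma]$ is nonzero, since $Y^0$ is K\"ahler, and $e^2=0$.

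For the last condition we use the residue argument of \cite{CG}. On $M\setminus Z$, the bundle $K$ is generated by $e^\sigma$ with $\d\sigma=-H$, so $\im\sigma$ is closed. By (\ref{model}), near $Y_j$ the form $\sigma$ is locally the sum of a smooth form and $\pm(\d f/f)\wedge\gamma'$, where $\gamma'$ extends $\gamma$. Integrate $\im\sigma$ over the fibres of the normal circle bundle of radius $\epsilon$. The resulting closed $1$-forms are cohomologous to one another, and they tend to $\pm2\pi\re\gamma$ as $\epsilon\to0$. By the Gysin sequence, $\nu^*a\cup[\re\gamma]=0$. Since $i\gamma\wedge\bar\gamma=2\re\gamma\wedge\im\gamma$, we get $e\cdot\nu^*a=0$.
\end{proof}

We conclude with the comparison of $M_+$ and $M_-$.

\begin{thm}\label{cobordant}
The two complex structures of a compact generalized K\"ahler six-manifold have the same Chern numbers, for any twist. In particular, $M_+$ and $M_-$ are complex cobordant and $\chi(M_+,\mathcal O)=\chi(M_-,\mathcal O)$.
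\end{thm}

\begin{proof}
We may assume that $M$ is connected. Proposition \ref{easy}(a), applied to $J'$, gives $ab^2=0$. We claim that also $a^3=ap_1=0$.

If $Z=\emptyset$, then $a=0$. If $Z=M$, the claim follows from Proposition \ref{easy}(b). In the remaining case, Proposition \ref{kahler} and Theorem \ref{dichotomy}(b) show that $a^2\delta_j=0$ for all $j$. So $a^3=0$ by (\ref{divisor}), and then $ap_1=0$ by Lemma \ref{pont}.

Since $M_-$ has the orientation opposite to that of $M_+$,
\begin{align*}
c_1^3[M_+]-c_1^3[M_-]&=(a+b)^3+(a-b)^3=2a^3+6ab^2=0,\\
c_1p_1[M_+]-c_1p_1[M_-]&=(a+b)p_1+(a-b)p_1=2ap_1=0.
\end{align*}
Finally, $c_3[M_\pm]=\chi(M)$. These three numbers determine all the Chern numbers. The Chern numbers determine the complex cobordism class \cite{Sto} and, by Riemann--Roch, the holomorphic Euler characteristic.
\end{proof}

\begin{rem}
Both tensors must be integrable. In Example \ref{ex1}, the almost complex structures $T_+$ and $T_-$ have different values of $c_1^3$. So $J_1$ is a Nijenhuis tensor whose homotopy class contains no member of a generalized K\"ahler pair.
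\end{rem}

\end{document}
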